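\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\newcommand{\si}{\sigma}
\newcommand{\stot}{\sigma_{\mathrm{total}}}
\newcommand{\ba}{\bar a}
\newcommand{\bu}{{\bullet}}

\title{Bijections for charged hypermaps on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Fusy encoded by weighted plane trees the planar hypermaps in which the length of a cycle is at least the charge it encloses. They assume that the total charge is zero, that vertex charges are positive, and that some conditions hold at the root. We give a bijection that works on every closed surface, orientable or not, for every non-positive total charge, for non-negative vertex charges, and with no condition at the root. A charged hypermap is encoded by an unconstrained map of the same surface, whose faces are filled with plane trees satisfying local conditions. This yields a system of equations for the generating functions. We also show that the sign hypothesis on vertex charges cannot be removed unless $\mathrm{NP}=\mathrm{coNP}$, even on the sphere with total charge zero.
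\end{abstract}

\maketitle

\section{Introduction}

A \emph{map} is a connected graph embedded in a closed connected surface, orientable or not, so that the faces are open discs. A \emph{hypermap} is a map with \emph{dark} and \emph{light} faces in which each edge has one dark side and one light side. Any map becomes a hypermap when its edges are thickened into dark faces of degree~2. Many planar families of maps and hypermaps have been encoded by decorated trees \cite{Sch,BMS,BDG,BFgir}. Bernardi and Fusy \cite{BF} brought these encodings under one theorem, which allows cycle-length constraints that vary across the map.

Their setting makes sense on any surface. A \emph{charge function} $\si$ assigns a real number to each vertex and face of a hypermap $H$. The sum of all charges is denoted by $\stot$. For a set $R$ of faces, $\partial R$ is the set of edges with exactly one side in $R$, and $R$ is a \emph{light region} if this side is always the light one. A vertex or an edge is \emph{strictly inside} $R$ if all its incident faces are in $R$. Let $\si(R)$ be the sum of the charges of the faces of $R$ and of the vertices strictly inside $R$. The \emph{$\si$-girth condition} is
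\begin{equation}\label{eq:girth}
|\partial R|\geq \si(R)\qquad\text{for every light region }R.
\end{equation}
We allow $R$ to be the whole surface, so \eqref{eq:girth} includes the inequality $\stot\leq 0$.

The main theorem of \cite[Section 6]{BF} encodes the pairs $(H,\si)$ satisfying \eqref{eq:girth} under four further hypotheses:
\begin{itemize}
\item[(H1)] the surface is the sphere;
\item[(H2)] $\stot=0$;
\item[(H3)] the root has a prescribed charge, and \eqref{eq:girth} is strict for regions surrounding it;
\item[(H4)] vertex charges are positive, except at the root.
\end{itemize}
In this article we remove (H1), (H2) and (H3), weaken (H4) to non-negativity, and show that non-negativity is needed.

\medskip
\noindent\textbf{The results: a preview.}
Two kinds of objects are used; they are defined in Sections~\ref{sec:master} and~\ref{sec:charged}. A \emph{skeleton} is any rooted map with a set of marked vertices. A \emph{consistently weighted hypermobile} is a plane tree with dark, light and round nodes, with edge weights of prescribed signs, and with a non-negative \emph{surplus} at its root. Walking around a hypermobile, or around a face of a skeleton, spells a word on three letters.

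\begin{theo}\label{theo:main}
Let $S$ be a closed surface. There is an explicit bijection between
\begin{itemize}
\item the rooted charged hypermaps $(H,\si)$ on $S$ that satisfy the $\si$-girth condition and have non-negative vertex charges, and
\item the tuples $(U;T_1,\dots,T_k)$, $k\geq1$, where $U$ is a skeleton on $S$ with $k$ faces, $T_i$ is a consistently weighted hypermobile with the same word as the $i$th face of $U$, and $T_2,\dots,T_k$ have an empty root slot.
\end{itemize}
Dark (resp.\ light) faces of $H$ correspond to dark (resp.\ light) nodes of the same degree and charge. Vertices of positive charge correspond to round nodes of the same charge, and vertices of charge zero to unmarked vertices of $U$. The surpluses add up to $-\stot$. Lastly, $k=1$ if and only if $|\partial R|-\si(R)>-\stot$ for every light region $R\neq S$ containing the root face.
\end{theo}

Thus the skeleton carries the topology and knows nothing of the lengths of cycles, while the constraints \eqref{eq:girth} become local sign conditions on plane trees. On the sphere with $k=1$ the skeleton is determined by its word, and only a tree remains.

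\begin{theo}\label{theo:hard}
If negative vertex charges are allowed, deciding the $\si$-girth condition is $\mathrm{coNP}$-complete, even for planar hypermaps with integer charges and $\stot=0$.
\end{theo}

For integer charges, the tuples of Theorem~\ref{theo:main} have polynomial size, and they can be recognized and decoded in polynomial time. Such an encoding is a certificate for \eqref{eq:girth}. So by Theorem~\ref{theo:hard} none exists for arbitrary vertex charges unless $\mathrm{NP}=\mathrm{coNP}$. One variant is left open: if \eqref{eq:girth} is required only for $R\neq S$, then $\stot$ can be positive, and we do not treat that case.

\medskip
\noindent\textbf{Relation with other bijections.}
Without cycle-length constraints, bijections are known in higher genus \cite{CMS,Cha,Lep} and on non-orientable surfaces \cite{CD17,DL}. For a uniform constraint, the essential girth, there are bijections for maps on the torus \cite{DGL,FL}, and Budd \cite{Budd} counted essentially irreducible maps of any genus with even face degrees. Fusy and L\'ev\^eque \cite{FL} point out the obstacle beyond the torus: Euler's formula forces exceptional vertices, and it is unclear how to place them canonically. Here that defect is $-\stot$, and it is absorbed by the surpluses. For planar hypermaps there is also a slice decomposition \cite{AB}. We know of no earlier bijection for general charges outside the sphere, or with $\stot\ne0$.

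Our strategy, a master bijection followed by a canonical structure, is that of \cite{BF}. So are the hypermobiles and the idea of expressing \eqref{eq:girth} by a flow. But we replace minimal orientations, which depend on planarity, by spanning forests selected through Bernardi's tour \cite{Ber}. With a single tree these are the \emph{Jaeger trees} of K\'alm\'an and T\'othm\'er\'esz \cite{KT}, and Lemma~\ref{lem:tree} below is a form of their dissection theorem, with ties broken as in Cunningham's strongly feasible trees \cite{Cun}. Fusy and Guitter \cite{FG} used Bernardi's tour to encode Eulerian maps of unfixed genus by trees with a forward matching, and Bernardi and Chapuy \cite{BC} encoded covered maps by a tree and a one-face map. The main new step is the master bijection. It handles charged vertices on any surface by attaching them at the \emph{last corners} of the skeleton.

\medskip
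\noindent\textbf{Outline.}
Section~\ref{sec:master} presents the master bijection. Section~\ref{sec:charged} defines the canonical forest of a charged hypermap and deduces Theorem~\ref{theo:main}. Section~\ref{sec:appl} gives applications, and Section~\ref{sec:count} deals with counting. The proofs about the master bijection, canonical forests and negative charges are in Sections~\ref{sec:proof-master}, \ref{sec:proof-forest} and~\ref{sec:proof-hard}.

\section{Master bijection for hypermaps on surfaces}\label{sec:master}

Each face of a map is bounded by a cyclic sequence of edge sides and corners, and its \emph{degree} is the number of sides. A map is \emph{rooted} by choosing a side and a direction along it. For hypermaps the root side is taken dark, and its face is the \emph{root face}. Rooted maps are considered up to root-preserving homeomorphism.

A \emph{partial gluing} is a list of polygons, each with a directed first side, in which some pairs of sides are glued. The other sides are \emph{open}. We fix a \emph{restart rule}, which selects one open side in every partial gluing that has some. Any rule will do, for instance selecting the first open side.

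\subsection{Forward forests}
A \emph{marked hypermap} is a rooted hypermap $H$ with a set of marked vertices. Its \emph{network} $N$ is the following acyclic digraph, drawn on the surface without crossings. The nodes are the dark faces, the light faces and the marked vertices; the latter are called \emph{round} nodes. Each edge of $H$ is crossed by an arc from its light face to its dark face. Each dark corner at a marked vertex carries an arc from the dark face to the vertex.

A subtree of $N$ is \emph{planted} by choosing a directed side of one of its dark faces. Its \emph{tour} follows the boundary of a thin neighborhood of the tree. It starts just before the arc of the chosen side, and turns around the dark node in the chosen direction. The tour \emph{meets} once each half-arc incident to a node of the tree: it follows the arc if it is in the tree, and steps over it otherwise. Arcs belonging to none of the trees under consideration are called \emph{chords}. The sides of the edges crossed by chords, in the order of the tour, form a polygon. In this way a list of disjoint planted trees defines a partial gluing.

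A \emph{forward forest} of $H$ is a list $F=(F_1,\dots,F_k)$ of disjoint planted trees covering all nodes of $N$, such that:
\begin{itemize}
\item[(F1)] $F_1$ is planted at the root side of $H$. For $i<k$, if the restart rule selects the side $s$ in the partial gluing of $F_1,\dots,F_i$, then $F_{i+1}$ is planted at the other side of the same edge, directed opposite to $s$.
\item[(F2)] When $F_1,\dots,F_k$ are toured in turn, every chord is met at its tail before it is met at its head.
\end{itemize}

\subsection{Hypermobiles and skeletons}
A \emph{hypermobile} is a plane tree with dark, light and round nodes. Each node has a cyclic sequence of \emph{slots}, and a slot is either empty or holds one end of an edge. We require the following.
\begin{itemize}
\item A light node of degree $m\geq1$ has $m$ slots. A dark node of degree $m\geq1$ has $2m$ slots, which are alternately \emph{side slots} and \emph{corner slots}. A round node has no empty slot.
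\item Every edge joins a side slot to a light node, or a corner slot to a round node.
\item One side slot is distinguished as the \emph{root slot}, and its node is the \emph{root}.
\item[(L)] The side slot following a non-empty corner slot is empty or is the root slot.
\end{itemize}
The \emph{word} of a hypermobile is read by walking around it, starting with the root slot. We write $a$ at each empty slot of a light node, $\ba$ at each empty side slot, and $\bu$ at each corner of a round node. By (L), each $\bu$ is followed by $\ba$ or ends the word.

A \emph{skeleton} is a rooted map $U$ with a set of marked vertices. On the sphere we allow the map with one vertex, one corner and no edge. The \emph{tour} of $U$ lists the sides and corners of the root face, beginning with the root side and ending with the corner before it. The faces listed so far form a partial gluing. As long as it has open sides, we take the one selected by the restart rule, and list in the same way the face on the other side of its edge, starting along that edge in the opposite direction. This numbers the faces from $1$ to $k$. The \emph{word} of a face is read along the tour. We write $a$ for a side whose opposite side comes later, $\ba$ for any other side, and $\bu$ for a corner that is the last corner of a marked vertex in the whole tour.

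A \emph{decorated skeleton} is a tuple $(U;T_1,\dots,T_k)$, where $U$ is a skeleton with $k$ faces, $T_i$ is a hypermobile with the same word as the $i$th face, and $T_2,\dots,T_k$ have an empty root slot.

\subsection{Master bijection $\Phi$}
Let $F$ be a forward forest of a marked hypermap $H$. We turn $F_i$ into a plane tree $T_i$ with slots, oriented by its tour. The slots of a dark node are the sides and corners of its face, those of a light node are the sides of its face, and those of a round node are its arcs in $F_i$.

To get the skeleton, first expand each marked vertex. Such a vertex is not a root, so it is incident to $j\geq1$ arcs of $F$, which cut its neighborhood into $j$ sectors. Replace it by a small $j$-gon with one vertex in each sector, and attach to that vertex the edges of the sector. The sides of the $j$-gon are called \emph{short}. They truncate the $j$ dark corners that carry arcs of $F$. The surface is now cut into \emph{tiles}, one for each node of $N$.

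Then erase all edges crossed by $F$, which include the short sides. The tiles of $F_i$ merge into an open disc, so what remains is a map $U$ with $k$ faces. Mark the vertices of the round tiles, and root $U$ at the first of its sides along the tour of $F_1$. We set $\Phi(H,F)=(U;T_1,\dots,T_k)$.

\subsection{Inverse bijection $\Psi$}
Let $(U;T_1,\dots,T_k)$ be a decorated skeleton. Take one polygonal tile for each node of $T_i$. A light or round tile has one side per slot. A dark tile has one side per side slot and one short side per non-empty corner slot. Gluing these tiles along the edges of $T_i$ gives a polygon whose sides are the letters $a$ and $\ba$ of the word of $T_i$. Identify this polygon with the $i$th face of $U$. (If there is no such letter, the tiles form a sphere with one vertex.)

As the words agree, each marked vertex of $U$ is incident to exactly one corner of a round tile, and unmarked vertices to none. Hence the round tiles are disjoint closed discs. Shrink each of them to a marked vertex; this does not change the surface. Each edge of $U$ has one side $a$ and one side $\ba$, so the result is a marked hypermap $H$. We root it at the root slot of $T_1$. The trees $T_i$ form a spanning forest $F$ of its network, and we set $\Psi(U;T_1,\dots,T_k)=(H,F)$.

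\begin{theo}\label{theo:master}
For every surface $S$, the mapping $\Phi$ is a bijection between marked hypermaps on $S$ endowed with a forward forest and decorated skeletons on $S$. Its inverse is $\Psi$.
\end{theo}

The proof is given in Section~\ref{sec:proof-master}. By construction, faces of $H$ correspond to dark and light nodes of the same degree, marked vertices of $H$ to round nodes, and unmarked vertices of $H$ to unmarked vertices of $U$.

\section{Bijections for hypermaps with general cycle-length constraints}\label{sec:charged}

Let $(H,\si)$ be a rooted charged hypermap with non-negative vertex charges. We mark the vertices of positive charge. The \emph{supply} of a node $y$ of the network is
\[
b(y)=\begin{cases}\deg(y)-\si(y)&\text{if $y$ is light},\\ -\deg(y)-\si(y)&\text{if $y$ is dark},\\ -\si(y)&\text{if $y$ is round}.\end{cases}
\]
For a set $X$ of nodes, $b(X)$ is the sum of their supplies. The total supply is $-\stot$.

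In a rooted forest, let $V_y$ consist of the node $y$ and its descendants. The forest is \emph{consistent} if for every node $y$,
\begin{equation}\label{eq:consistent}
\begin{cases}b(V_y)<0&\text{if $y$ has a parent and the arc goes from the parent to $y$},\\ b(V_y)\geq0&\text{otherwise}.\end{cases}
\end{equation}

\begin{theo}\label{theo:forest}
The hypermap $H$ has a consistent forward forest if and only if it satisfies the $\si$-girth condition, and this forest is then unique. It consists of a single tree if and only if $|\partial R|-\si(R)>-\stot$ for every light region $R\neq S$ containing the root face.
\end{theo}

The proof is given in Section~\ref{sec:proof-forest}. We now translate \eqref{eq:consistent} into local conditions. A hypermobile is \emph{weighted} by giving a real weight to each edge and a real \emph{surplus} to its root. The weight $w(y)$ of a node is the sum of the weights of its edges, plus the surplus if $y$ is the root. As in \cite{BF}, the \emph{charge} of $y$ is
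\[
w(y)\ \text{ if $y$ is round},\qquad w(y)+\deg(y)\ \text{ if $y$ is light},\qquad -w(y)-\deg(y)\ \text{ if $y$ is dark}.
\]
The hypermobile is \emph{consistently weighted} if
\begin{itemize}
\item edges at a round node have weight $\geq0$, and the edge to its parent has weight $>0$;
\item edges at a light node have weight $\leq0$, and the edges to its children have weight $<0$;
\item the surplus is $\geq0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The definition of charges says that $w(y)=b(y)$ at dark nodes and $w(y)=-b(y)$ at the other nodes. Each edge has exactly one dark end. So, by induction from the leaves, any prescribed charges are realized by a unique weighting: the edge from $y$ to its parent has weight $b(V_y)$ if $y$ is dark and $-b(V_y)$ otherwise, and the surplus is the supply of the whole tree. Arcs go from light to dark and from dark to round. Hence this weighting is consistent exactly when \eqref{eq:consistent} holds. Moreover, round nodes of a consistently weighted hypermobile have positive charge.

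Theorem~\ref{theo:master} therefore gives a bijection between the tuples of Theorem~\ref{theo:main} and the charged hypermaps with non-negative vertex charges endowed with a consistent forward forest. Theorem~\ref{theo:forest} completes the proof.
\end{proof}

\begin{example}
Let $H$ be planar, with one vertex $v$ of charge $c>0$, two loops bounding dark faces $f_0$ and $f_1$, and a light face $g$ of degree 2. Let $f_0$ be the root face, and assume \eqref{eq:girth}.
\begin{itemize}
\item If $b(f_1)<0$, then $g,v$ are children of $f_0$, and $f_1$ is a child of $g$. The word is $\bu$, and $U$ is a point.
\item If $0\leq b(f_1)<c$, then $f_1$ is a child of $v$ instead. The word is $a\bu\ba\bu$, and $U$ is a segment.
\item If $b(f_1)\geq c$, there are two trees, on $\{f_0,g\}$ and $\{f_1,v\}$. The words are $a$ and $\ba\bu$, and $U$ is a loop.
\end{itemize}
\end{example}

\section{Applications of the bijection for charged hypermaps}\label{sec:appl}

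\subsection{The planar case}
Consider a fittingly charged light-rooted hypermap in the sense of \cite{BF}. It has $\stot=0$ and positive vertex charges, and \eqref{eq:girth} is strict for every region $R\ne S$ having an outer edge strictly inside. Root it at the dark side of an outer edge. This edge is strictly inside every light region containing the root face, so $k=1$ and the surplus is zero.

The skeleton is then a plane tree with all vertices marked. It is determined by its word, which is a parenthesis word in $a,\ba$ with a $\bu$ before each $\ba$ and at the end. So the encoding is a single tree. Away from the root slot, each corner slot and the next side slot hold exactly one edge between them. Merging such pairs of slots gives the hypermobiles of \cite{BF}, and $\Psi$ is their closure. Our trees are planted and treat zero weights differently, so this is a variant of their bijection rather than the identical map. The two other rootings of \cite{BF} are reduced there to the light-rooted one.

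\subsection{Isoperimetric constraints}
Let $\lambda$ be a non-negative function on the vertices and the non-root faces. Extend it to a charge function $\si$ of total charge zero. A light region $R\neq S$ containing the root face has $\si(R)\leq0<|\partial R|$, so Theorem~\ref{theo:main} applies with $k=1$.

\begin{cor}\label{cor:iso}
On any surface, the pairs $(H,\lambda)$ such that $|\partial R|\geq\lambda(R)$ for every light region $R$ avoiding the root face are in bijection with the following pairs $(U,T)$. The skeleton $U$ has one face, and $T$ is a consistently weighted hypermobile with the same word, with surplus zero, and with non-negative charges at its non-root nodes.
\end{cor}

Taking $\lambda=c$ on all non-root faces and $\lambda=0$ on vertices gives the hypermaps with rooted isoperimetric constant at least $c$. Taking $\lambda=e$ on one face $f_1$ and $\lambda=0$ elsewhere gives the hypermaps in which every light region containing $f_1$ but not the root face has perimeter at least $e$.

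\subsection{Ingirth}
Let $d$ be a positive integer. Following \cite{BF}, let $\si_d$ be $d$ on vertices and light faces, and $d-d\deg(f)$ on each dark face $f$. View a light region $R$ as the open set formed by its faces and the edges and vertices strictly inside it. Each such edge borders exactly one dark face of $R$, so $\si_d(R)=d\,\chi(R)$, where $\chi$ is the Euler characteristic.

Both sides of \eqref{eq:girth} are additive over the components of $R$. A component other than $S$ has $\chi\leq0$ unless it is a disc. So when $\chi(S)\leq0$, the $\si_d$-girth condition says that every light region which is an open disc has perimeter at least $d$. For maps on the torus this is the essential girth condition of \cite{FL}. Theorem~\ref{theo:main} encodes these hypermaps by trees whose round, light and dark nodes have weights $d$, $d-\deg$ and $(d-1)\deg-d$, as in the plane. The surpluses add up to $-d\chi(S)$.

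\section{Counting charged hypermaps}\label{sec:count}

Give weight $x_{m,c}$ to a light face of degree $m$ and charge $c$, weight $y_{m,c}$ to a dark face of degree $m$ and charge $c$, and weight $z_c$ to a vertex of charge $c\geq0$. Let $G_1$ be the generating function of the hypermaps of Theorem~\ref{theo:main} over all surfaces, and $G_0$ the one over orientable surfaces. Each monomial determines the Euler characteristic, so every single surface can be extracted from $G_0$ or $G_1-G_0$.

The supply of a monomial is the sum of the supplies of its factors, which are $m-c$, $-m-c$ and $-c$ for $x_{m,c}$, $y_{m,c}$ and $z_c$. Let $[\,\cdot\,]_+$ keep the monomials of non-negative supply, and $[\,\cdot\,]_-$ those of negative supply. Define series whose coefficients are polynomials in the non-commuting letters $a,\ba,\bu$ by
\begin{equation}\label{eq:system}
\begin{aligned}
P&=\ba+L+K\ba, & K&=\Big[\sum_{c>0}\sum_{j\geq0}z_c\,\bu\,(E\,\bu)^j\Big]_-,\\
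L&=\Big[\sum_{m,c}x_{m,c}(a+D)^{m-1}\Big]_+, & D&=\Big[\sum_{m,c}y_{m,c}P^{m-1}\Big]_-,\\
E&=\Big[\sum_{m,c}y_{m,c}\,\ba P^{m-1}\Big]_+, &&\\
A&=\Big[\sum_{m,c}y_{m,c}\,LP^{m-1}(1+K)\Big]_+,\quad & B&=\Big[\sum_{m,c}y_{m,c}\,\ba P^{m-1}(1+K)\Big]_+.
\end{aligned}
\end{equation}

We let words act on polynomials in $q,p_1,p_2,\dots$. Set $p_0=z_0$, fix $\beta\in\{0,1\}$, and let $p$ denote a monomial in $p_1,p_2,\dots$. A word is read from left to right, each factor $\bu\ba$ being read as a single step:
\begin{align*}
a:&\quad q^jp\mapsto q^{j+1}p,\\
\bu\ba:&\quad q^jp\mapsto \mathbf 1_{j\geq1}\,q^{j-1}p,\\
\ba:&\quad q^jp\mapsto\sum_{i=0}^{j-1}p_i\,q^{j-1-i}p+\beta j\,q^{j-1}p+(1+\beta)\sum_{m\geq1}m\,q^{j+m-1}\frac{\partial p}{\partial p_m}.
\end{align*}
At the end of the word we apply $q^jp\mapsto\mathbf 1_{j=0}\,p$ if the last letter is $\bu$, and $q^jp\mapsto p_j\,p$ otherwise. In the words of $B$, the initial $\ba$ acts differently: it sends $1$ to $0$, and any other $p$ to $q^{m-1}p/p_m$, where $m$ is the largest index occurring in $p$. By linearity, $A$ and $B$ give operators $\mathsf A$ and $\mathsf B$. Similar operators for splitting, merging and twisting boundaries appear in \cite{CD22}.

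\begin{theo}\label{theo:count}
For $\beta\in\{0,1\}$, the series $G_\beta$ is obtained by setting $p_1=p_2=\dots=0$ in $\sum_{k\geq1}\mathsf B^{k-1}\mathsf A\,(1)$.
\end{theo}

\begin{proof}
System \eqref{eq:system} decomposes a hypermobile at its top node, the brackets expressing \eqref{eq:consistent}. The series $L$ and $K$ count subtrees with a light and a round top node. The series $D$ and $E$ count subtrees with a dark top node, below a light and a round parent. The series $P$ accounts for a corner slot and the next side slot. Rule (L) explains the form of $P$, the absence of a last corner in $D$, and the initial $\ba$ in $E$. So $A$ and $B$ count consistently weighted hypermobiles, with their words, having a non-empty and an empty root slot respectively. The word of the first face of a skeleton does not begin with $\ba$, so $T_1$ is of the first kind.

It remains to count the skeletons with given words, with weight $z_0$ per unmarked vertex. We use the restart rule that selects the first open side lying on a longest boundary component. Build the skeleton side by side: a letter $a$ leaves a side open, and a letter $\ba$ glues it to an open side. Regard the last corner of the current polygon as a short unread segment. The unread part of the polygon is then an arc of one boundary component, the \emph{main} one. Record the state as $q^jp_{m_1}p_{m_2}\cdots$, where $j$ is the number of open sides on the main component and $m_1,m_2,\dots$ are the lengths of the other components.

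A side $\ba$ can be glued in three ways.
\begin{itemize}
\item Without twist, to an open side of the main component. If $i$ open sides lie between them, they split off as a component of length $i$.
\item With a twist, to one of these $j$ sides. Nothing splits off.
\item With or without twist, to one of the $m$ sides of another component, which then merges with the main one.
\end{itemize}
The surface is orientable if and only if no twist is used. A vertex receives a later corner as long as it stays on the boundary. So the corner before $\ba$ is the last one of its vertex exactly in the first case with $i=0$. That vertex is marked if the step is $\bu\ba$, and has weight $p_0=z_0$ otherwise.

In the same way, the last corner of a polygon is the last one of its vertex exactly when $j=0$. If $j>0$, the main component becomes an ordinary one. The action of the initial $\ba$ in $B$ is the restart rule. Setting the $p_i$ to zero keeps the gluings with no open side left.
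\end{proof}

The multiplicities are explicit on small surfaces. Suppose that $k=1$ and all vertices are marked, so that the word is a parenthesis word in $a,\ba$ with letters $\bu$ inserted before some letters $\ba$ and at the end. Call \emph{stem} a letter $\ba$ not preceded by $\bu$. By Euler's formula there are $2-\chi(S)$ stems, and the proof above shows that only the stems involve a choice. The \emph{height} of a prefix is its number of $a$'s minus its number of $\ba$'s.

\begin{cor}
On the projective plane, the number of skeletons with such a word is the height just before the stem. On the torus it is $\binom{\mu+1}{2}$, where $\mu$ is the minimal height between the two stems.
\end{cor}

\begin{proof}
A single stem must be glued with a twist to the main component. On the torus, the first stem splits off a component of length $m\geq1$. Up to the second stem, $j$ is then the height minus $m$, so the condition is $m\leq\mu$. The second stem merges the two components in one of $m$ ways, and $\sum_{m=1}^{\mu}m=\binom{\mu+1}{2}$.
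\end{proof}

\section{Proof of Theorem~\ref{theo:master} about the master bijection}\label{sec:proof-master}

Both $\Phi$ and $\Psi$ produce the same picture. It consists of a marked hypermap $H$, disjoint planted trees $F_1,\dots,F_k$ covering its network, the tiles obtained by expanding the marked vertices, and the map $U$ left after erasing the edges crossed by the trees. Expanding is inverse to shrinking, and erasing is inverse to redrawing the tiles. So it suffices to show that, in this picture, $F$ is a forward forest if and only if $(U;T_1,\dots,T_k)$ is a decorated skeleton whose tour follows the tours of the trees.

Consider first the chords from light to dark nodes, which are those crossing the edges of $U$. Condition (F1) says that $T_2,\dots,T_k$ have an empty root slot and that the tour of $U$ lists the sides in the same order and direction as the trees do. Given this, (F2) for these chords says that every edge of $U$ is toured first on its light side. Equivalently, the words of $U$ and of the $T_i$ agree on the letters $a$ and $\ba$. These properties hold on both sides of the equivalence, and we assume them from now on. It remains to show that (F2) holds for the chords from dark to round nodes if and only if (L) holds and the letters $\bu$ are at the right places.

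The tours of the trees pass once through every corner of every tile. After a corner, the tour either runs along the next side of the tile, if this is a side of $U$, or crosses that side and reaches another corner at the same vertex. The tour of a tree ends with the corner preceding its root side.

\begin{lem}\label{lem:last}
Let $x$ be a vertex of $U$, and let $\kappa$ be the last tile corner toured at $x$. Then $\kappa$ is dark, and the side following it in its tile is a side of $U$ or the root side of its tree.
\end{lem}

\begin{proof}
This is clear if $\kappa$ ends the tour of its tree. Otherwise let $s$ be the side following $\kappa$. If $s$ were crossed by the forest, the next corner would be at $x$ again. So $s$ is a side of $U$. Suppose that it is light. Then the opposite side $s'$ is toured after $s$. The two tile corners adjacent to $s'$ are toured just before and just after $s'$, except that the first one ends the tour of its tree when $s'$ is a root side. In all cases both come after $\kappa$, and one of them is at $x$. This is a contradiction.
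\end{proof}

Now let $x$ be a marked vertex of $U$, and let $\rho$ be the unique corner of a round tile at $x$. The dark tile corners at $x$ are of two kinds. Two of them are ends of short sides. They are toured just before and just after $\rho$, and we call the second one $\rho^+$. The others are untruncated dark corners of $H$, and each carries a chord. The tail of this chord is met at that corner, and its head is met at $\rho$. Every chord from a dark to a round node arises in this way for one $x$. The following lemma therefore completes the proof.

\begin{lem}
The following are equivalent.
\begin{itemize}
\item[(i)] All untruncated dark corners at $x$ are toured before $\rho$.
\item[(ii)] The last tile corner at $x$ is $\rho^+$.
\item[(iii)] The letter $\bu$ of $\rho$ stands at the place of the last corner of $x$ in the tour of $U$, and (L) holds for the corner slot entered just after $\rho$.
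\end{itemize}
\end{lem}

\begin{proof}
Clearly (ii) implies (i). By Lemma~\ref{lem:last} the last tile corner $\kappa$ at $x$ is dark, and it does not precede $\rho$. So (i) implies (ii).

A corner of $U$ consists of the tile corners toured between two consecutive sides of $U$. The only exception is the corner before the root side of $U$. It consists of the final tile corners of the tour of $F_1$, together with those toured before the first side of $U$, and it is listed at the end of the first face. When $U$ has an edge, $\kappa$ is never toured before the first side of $U$, since the final corner of $F_1$ would then be a later corner at $x$. Hence $\kappa$ is the last tile corner within the last corner of $x$ in $U$, and it is toured at the place where that corner is listed.

If $\kappa=\rho^+$, the letter $\bu$ is thus at the right place, and Lemma~\ref{lem:last} gives (L). Conversely, assume (iii). By (L), the tour ends or runs along a side of $U$ immediately after $\rho^+$. So $\rho^+$ is the last tile corner within the last corner of $x$ in $U$, that is, $\rho^+=\kappa$.
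\end{proof}

\section{Proof of Theorem~\ref{theo:forest} about canonical forests}\label{sec:proof-forest}

\subsection{Necessity of the girth condition}
A set $X$ of nodes of a digraph is \emph{closed} if no arc enters $X$ from outside. The closed sets of $N$ are the unions of a light region $R$ and a set of marked vertices strictly inside $R$. In a light region, the total light degree minus the total dark degree is $|\partial R|$. So such a set $X$ satisfies
\begin{equation}\label{eq:closed}
b(X)=|\partial R|-\si(R)+\sum_{v\text{ strictly inside }R,\ v\notin X}\si(v).
\end{equation}
Since vertex charges are non-negative, the $\si$-girth condition holds if and only if $b(X)\geq0$ for every closed set $X$.

Let $F$ be a consistent spanning forest. Send a flow $|b(V_y)|$ along the arc between each non-root node $y$ and its parent, in the direction of the arc. By \eqref{eq:consistent}, the net outflow of $y$ is $b(y)$ if $y$ is not a root, and $b(y)-b(V_y)\leq b(y)$ if it is. Summing over a set $X$ gives
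\begin{equation}\label{eq:enter}
b(X)<0\quad\Longrightarrow\quad\text{some arc of $F$ enters $X$}.
\end{equation}
In particular closed sets have non-negative supply, so the $\si$-girth condition holds.

\subsection{Uniqueness}
Let $F$ and $F'$ be consistent forward forests, and follow their tours simultaneously. As long as they agree on whether the arc being met is a chord, they make the same moves, including the restarts given by (F1). If they never disagree, then $F=F'$. Otherwise let $e$ be the first arc on which they disagree, say $e\in F\setminus F'$. It is being met for the first time.

As $e$ is a chord of $F'$, we are at its tail. So in $F$ it leads from the current node to a child $y$, and the set $A=V_y$ of $F$ has $b(A)<0$. By \eqref{eq:enter}, some arc $e'$ of $F'$ enters $A$. The only arc of $F$ with exactly one end in $A$ is $e$, so $e'$ is a chord of $F$. The tour of $F$ meets the head of $e'$ during the visit of $A$, which starts now. The tail of $e'$ is outside $A$ and is met before its head, so it has already been met. The two tours thus disagreed on $e'$ before $e$, a contradiction.

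\subsection{Existence}
We first construct one tree. Let $\Gamma$ be a subgraph of $N$ and $r$ one of its nodes. A \emph{start} at $r$ is a position between two consecutive half-arcs around $r$, together with a direction of rotation. It defines the tour of any spanning tree of $\Gamma$.

\begin{lem}\label{lem:tree}
Let $\Gamma$ be a subgraph of $N$ with node set $V$, and fix a start at a node $r$. Assume that the closed sets $X$ of $\Gamma$ satisfy
\begin{equation}\tag{$*$}
b(X)\geq0\ \text{ if }r\notin X,\qquad\qquad b(X)>b(V)\ \text{ if }r\in X\neq V.
\end{equation}
Then $\Gamma$ has a spanning tree rooted at $r$ that satisfies \eqref{eq:consistent} at all $y\neq r$, and whose tour meets each chord of $\Gamma$ first at its tail.
\end{lem}

\begin{proof}
We use induction on the number of arcs. If $r$ has no incident arc, then $\{r\}$ and $V\setminus\{r\}$ are closed. So $b(r)\leq b(V)$, and $(*)$ forces $V=\{r\}$.

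Otherwise let $e$ be the first arc at $r$ after the start, and let $y$ be its other end. Let $\mathcal X$ be the family of closed sets of $\Gamma-e$ that contain $y$ but not $r$.

Suppose that $e$ goes from $r$ to $y$ and that $b\geq0$ on $\mathcal X$. Every closed set of $\Gamma-e$ is closed in $\Gamma$ or belongs to $\mathcal X$, so $\Gamma-e$ satisfies $(*)$. The tree given by induction works for $\Gamma$, because the tail of $e$ is met first.

In the remaining cases $\mathcal X$ is not empty. Indeed, if $e$ goes from $y$ to $r$, then by acyclicity $\mathcal X$ contains the set of nodes from which $y$ can be reached. Choose $A\in\mathcal X$ minimizing $b$, and minimal for inclusion among the minimizers. If $e$ goes from $r$ to $y$, then $b(A)<0$. If $e$ goes from $y$ to $r$, then $A$ is closed in $\Gamma$ and $b(A)\geq0$.

The induced subgraph $\Gamma[A]$ satisfies $(*)$ with root $y$. Indeed, a closed set $X$ of $\Gamma[A]$ is closed in $\Gamma-e$. If $y\notin X$, it is closed in $\Gamma$, so $b(X)\geq0$. If $y\in X\neq A$, it belongs to $\mathcal X$, so $b(X)>b(A)$.

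The induced subgraph $\Gamma[V\setminus A]$ satisfies $(*)$ with root $r$. Indeed, if $X$ is closed in it, then $X\cup A$ is closed in $\Gamma-e$. If $r\notin X$, then $X\cup A\in\mathcal X$, so $b(X)\geq0$. If $r\in X\neq V\setminus A$, then $X\cup A$ is closed in $\Gamma$, so $b(X\cup A)>b(V)$, that is, $b(X)>b(V\setminus A)$.

Apply induction to both subgraphs. At $r$ keep the same start, and at $y$ start where the tour arrives after following $e$. Join the two trees by $e$. Then $V_y=A$, so \eqref{eq:consistent} holds at all non-root nodes. The tour follows $e$, goes around the tree on $A$, and then around the tree on $V\setminus A$. All arcs other than $e$ between $A$ and $V\setminus A$ leave $A$, so they are met first at their tail.
\end{proof}

Assume now the $\si$-girth condition. We construct $F_1,F_2,\dots$ in turn. Let $W$ be the set of nodes not yet covered. We maintain two properties, which hold initially by \eqref{eq:closed}:
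\begin{itemize}
\item[(I1)] no arc goes from $W$ to a covered node;
\item[(I2)] every closed set of $N[W]$ has non-negative supply.
\end{itemize}

Let $r\in W$ be the dark face at which (F1) tells us to plant the next tree. Among the closed sets of $N[W]$ containing $r$, choose $A$ minimizing $b$, and minimal for inclusion among the minimizers. Closed sets of $N[A]$ are closed in $N[W]$, so $N[A]$ satisfies $(*)$. Lemma~\ref{lem:tree} gives the next tree, spanning $A$. It is consistent, since $b(A)\geq0$ by (I2).

Replace $W$ by $W\setminus A$. Property (I1) persists because $A$ is closed. If $X$ is closed in $N[W\setminus A]$, then $X\cup A$ is closed in $N[W]$ and contains $r$. So $b(X\cup A)\geq b(A)$, and (I2) persists.

By (I1), all open sides are light, and the dark faces opposite to them are in $W$. So we can continue as long as there is an open side. When there is none, all faces are covered, since $S$ is connected. A round node $v$ left in $W$ would then form a closed set of $N[W]$ of supply $-\si(v)<0$, contradicting (I2). So $W$ is empty. By (I1), chords between different trees go from the earlier tree to the later one. Hence the forest is forward and consistent.

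Lastly, $k=1$ if and only if the first set $A$ is the set of all nodes. This means that every other closed set containing the root face has supply larger than $-\stot$. By \eqref{eq:closed}, this is the condition stated in Theorem~\ref{theo:forest}. \qed

\section{Proof of Theorem~\ref{theo:hard} about negative charges}\label{sec:proof-hard}

A violating region is a certificate, so the problem is in $\mathrm{coNP}$. We use the fact that deciding whether a simple planar graph $G$ has an independent set of size $k$ is $\mathrm{NP}$-complete \cite{GJS}. We may assume that $G$ is connected. Indeed, adding a vertex adjacent to one vertex of each component and to a new leaf preserves planarity and raises the independence number by exactly one. Let $G$ be embedded in the plane, with $n\geq2$ vertices, and let $1\leq k\leq n$.

\subsection{A planar polynomial}
Fix a spanning tree of $G$ and call its edges \emph{and-edges}. Replace every other edge $uv$ by a path $u,u',v',v$, in which $uu'$ and $v'v$ are and-edges and $u'v'$ is an \emph{or-edge}. Attach to each vertex of $G$ a new leaf by an or-edge. In the resulting plane graph $G'$, every vertex lies on an or-edge and every face is incident to an or-edge.

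In each face of $G'$, add a \emph{$P$-vertex} and join it to the corners at the ends of the sides of or-edges. This cuts the face into one triangle for each such side, and one region for each maximal run of consecutive sides of and-edges. In each region of the second kind, add a \emph{$Q$-vertex} and join it to all corners of the run, including the two ends. Call $\Gamma$ the resulting plane multigraph.

Give each vertex $u$ of $\Gamma$ a variable $\xi_u\in\{0,1\}$. Each side of each edge $uv$ of $G'$ lies in a triangular face $uvw$ of $\Gamma$. To this triangle we attach the constraint $\xi_w=\xi_u\vee\xi_v$ if $uv$ is an or-edge, and $\xi_w=\xi_u\wedge\xi_v$ if it is an and-edge. Choose a $P$-vertex $P$ and a $Q$-vertex $Q$, and set
\[
\varphi(\xi)=n\cdot\#\{\text{violated constraints}\}+(k-1)\,\xi_P+(n-k+1)\,\xi_Q-\sum_{u\in V(G)}\xi_u .
\]
The two constant assignments satisfy all constraints, and $\varphi$ vanishes on both.

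\begin{lem}\label{lem:poly}
The function $\varphi$ takes a negative value if and only if $G$ has an independent set of size $k$.
\end{lem}

\begin{proof}
If a constraint is violated then $\varphi\geq0$, so assume that none is. The $P$-vertices on the two sides of an or-edge have the same value. The edges of $G$ outside the spanning tree connect all the faces, so all $P$-vertices have value $\xi_P$. Likewise the $Q$-vertices on the two sides of an and-edge have the same value, and two and-edges forming a corner share a $Q$-vertex. Around a vertex of $G$, the and-edges are consecutive, and the spanning tree connects these vertices. So all $Q$-vertices have value $\xi_Q$.

If $\xi_P=0$, then $\xi$ vanishes on $G'$, so $\xi_Q=0$ and $\varphi=0$. If $\xi_P=\xi_Q=1$, then $\xi=1$ on $V(G)$ and $\varphi=0$. If $\xi_P=1$ and $\xi_Q=0$, then each or-edge has an end of value 1 and each and-edge has an end of value 0. So $I=\{u\in V(G):\xi_u=1\}$ is independent, and $\varphi=k-1-|I|$. Every independent set occurs in this last case: put $\xi_{u'}=1-\xi_u$ and $\xi_{v'}=1-\xi_v$ on the subdivided edges, and $\xi=1$ on the new leaves.
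\end{proof}

\subsection{From the polynomial to a hypermap}
Each constraint involves only the three vertices of a triangle, so we can write
\[
\varphi(\xi)=\sum_{u}c_u\,\xi_u+\sum_{t}c_t\prod_{u\in t}\xi_u ,
\]
where $u$ ranges over the vertices of $\Gamma$, and $t$ over its edges and constrained triangles. The coefficients are integers of polynomially bounded size.

Place a point in each $t$ and join it to the vertices of $t$. This gives a connected bipartite plane graph. Around each $u$, draw a dark polygon whose corners are the adjacent points $t$. We obtain a planar hypermap $H$ with dark faces $u$ and vertices $t$. Set
\[
\si(f)=\deg(f)\ \text{ for light faces }f,\qquad \si(u)=-\deg(u)-c_u,\qquad \si(t)=-c_t .
\]
Let $R$ be a light region, and let $\xi$ be the indicator function of its dark faces. A vertex $t$ is strictly inside $R$ exactly when all dark faces incident to it are in $R$. Therefore $|\partial R|-\si(R)=\varphi(\xi)$. Every $\xi$ occurs, since we may put all light faces in $R$. Taking $R$ to be the whole sphere gives $\stot=-\varphi(1,\dots,1)=0$. By Lemma~\ref{lem:poly}, $H$ satisfies the $\si$-girth condition if and only if $G$ has no independent set of size $k$. \qed

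\end{document}
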